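\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Newt}{\mathrm{Newt}}
\newcommand{\bNewt}{\overline{\mathrm{Newt}}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\mat}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
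\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Halo Conjecture for $\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Halo conjecture for the eigencurve, a theorem of
Diao--Yao, for every odd prime and every tame level. The only modular symbols
it uses are classical ones, and it obtains the key estimate of Liu--Wan--Xiao
by interpolation from integer weights.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the part of the eigencurve that lies over the boundary of
weight space. Let $p$ be an odd prime, let $v$ be the valuation on $\C_p$ with
$v(p)=1$, and put $|\cdot|=p^{-v(\cdot)}$. The \emph{weight space} $\mW$
parameterizes continuous characters $\chi$ of $\Z_p^\times$. It consists of
one open unit disc $\mW_\omega$ for each character $\omega$ of $\F_p^\times$,
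with coordinate $T=\chi(\exp(p))-1$. A superscript $>r$ denotes restriction to
$|T|>r$, and a subscript $\omega$ denotes restriction to $\mW_\omega$.

A \emph{tame level} is a group $G$ with
$\Gamma_1(N)\subset G\subset\Gamma_0(N)$ and $p\nmid N$. Let $\mX$ be the
eigencurve of tame level $G$ \cite{CM,Buz}. It carries a weight map
$\wt:\mX\to\mW$ and an invertible function $a_p$, the $U_p$-eigenvalue. We
normalize $\wt$ so that a classical form of weight $k+2$ and nebentypus
$\epsilon$ at $p$ lies over the character
$(k,\epsilon):x\mapsto x^k\epsilon(x)$. The \emph{normalized slope} of a point
$x\in\mX^{>1/p}$ is
\[
\sigma(x)=v(a_p(x))\,/\,v(T(\wt(x))).
\]
The following prediction grew out of a question of Coleman--Mazur \cite{CM}
and a theorem of Buzzard--Kilford \cite{BK}.

\begin{conjecture}[Halo conjecture, {\cite[Conjecture 1.2]{LWX}}]\label{conj}
For some $r\in(0,1)$:
\begin{enumerate}
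\item $\mX^{>r}$ is the disjoint union of an infinite sequence of components
$\mX_1,\mX_2,\dots$, each finite and flat over $\mW^{>r}$.
\item On $\mX_n$ the function $\sigma$ is a constant $\alpha_n\in\Q_{\ge0}$,
and $\alpha_1\le\alpha_2\le\cdots$ tends to infinity.
\item When each $\alpha_n$ is counted with multiplicity $\deg\mX_n$, these
numbers split into finitely many arithmetic progressions.
\end{enumerate}
\end{conjecture}

Our purpose is to give a simpler proof of the main result of \cite{DY}.

\begin{theorem}[Diao--Yao]\label{thm:main}
Conjecture \ref{conj} is true for every odd $p$ and every tame level.
\end{theorem}

We also recover its refined forms: the decomposition over $|T|>1/p$ is Theorem
\ref{thm:coarse}, and an explicit radius is given in Theorem \ref{thm:fine}
and Remark \ref{rem:radius}.

\begin{remark}
The earlier work closest to ours is the following.
\begin{enumerate}
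\item In tame level $1$, explicit computation settled the cases $p=2$
\cite{BK} and $p=3$ \cite{Roe}.
\item Liu--Wan--Xiao \cite{LWX} proved the analogue for definite quaternion
algebras. They bound the Newton polygon of $U_p$ from below using the Mahler
basis, and they show that the bound is attained at certain classical weights.
Johansson--Newton \cite{JN} rederived the bound from norms on distribution
algebras. Ren--Zhao \cite{RZ} approached part (1) of the conjecture through
Hilbert modular forms.
\item Diao--Yao \cite{DY} carried the method of \cite{LWX} over to the partial
modular symbols of \cite{BD}. They find a free module of divisors by studying
a fundamental domain for $\Gamma_0(l^2)$, where $l\equiv11\bmod12$ is prime.
They then set up overconvergent partial symbols, an integral model, a control
theorem, an Atkin--Lehner involution and an auxiliary eigencurve, which they
compare with $\mX$ by a theorem of Chenevier. The $p$-adic estimates are taken
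from \cite{LWX}.
\item For $p\ge11$ and suitably generic residual representations, much finer
results follow from the ghost theorem of Liu--Truong--Xiao--Zhao \cite{LTXZ}.
\end{enumerate}
\end{remark}

Here is how the proof goes. It rests on two observations, which together
remove all the constructions listed in (3).

The first is that two complementary sets of cusps are easier to handle than
one. Split $\PP^1(\Q)$ according to the parity of the denominator. Each half
is the vertex set of a tree, so the divisors having degree zero on each half
form a free module. The symbols on this module are an extension of $H^1$ by
$H^1_c$. The Eichler--Shimura isomorphism therefore gives their characteristic
polynomial exactly, Eisenstein part included. As a result, classicality and
Atkin--Lehner theory are needed only for modular forms, where they are
standard.

The second is that the estimate of \cite{LWX} can be read off at integer
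weights. There it is a statement about finite differences of power series in
$pz$. Newton's interpolation formula then turns divisibility at integer
weights into membership in a power of the ideal $(p,T)$.

The outcome is a lower bound for the Newton polygon of $(FF^0)^2$, where $F$
and $F^0$ are Coleman's characteristic series for modular forms and for cusp
forms. We finish by comparing this polygon with that of the reduction modulo
$p$. The results on modular forms that we quote are Propositions \ref{prop:AL},
\ref{prop:ES} and \ref{prop:Coleman}. No result of \cite{LWX} or \cite{DY} is
assumed.

\subsection*{Acknowledgement}
The Mahler basis, the statement of Lemma \ref{lem:entry}, the polygon $\lambda$
and the touching argument of Lemma \ref{lem:touch} are due to Liu--Wan--Xiao,
and Section \ref{sec:newton} is a condensed form of their analysis. The idea
of gaining freeness by discarding cusps is due to Diao--Yao. The formulation
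through the polygon modulo $p$ follows Bergdall--Pollack \cite{BP}. The
argument for arithmetic progressions was found independently in \cite{BP} and
\cite{LWX}. The tree is the familiar one from the theory of even continued
fractions, and taking limits of large integer weights goes back to Koike (see
\cite[Section 2]{BP}).

\section{Classical partial modular symbols}\label{sec:symbols}

In this section we realize classical modular forms by symbols on a free
module. The results needed later are Propositions \ref{prop:free} and
\ref{prop:charpoly}.

\subsection{Classical modular forms}
Fix an isomorphism $\C\cong\C_p$. Let $k\ge0$, and let $\epsilon$ be a
character of $\Z_p^\times$ of conductor $p^m$, where we take $m=1$ if
$\epsilon=1$. Write $M_{k+2}(\epsilon)$ and $S_{k+2}(\epsilon)$ for the spaces
of modular forms and cusp forms of weight $k+2$, level $G\cap\Gamma_0(p^m)$
and character $\epsilon$. A \emph{slope} is the valuation of an eigenvalue of
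$U_p$. Slopes are always counted with multiplicity.

\begin{proposition}[Atkin--Lehner, Li]\label{prop:AL}
If $\epsilon\ne1$, then $s\mapsto k+1-s$ carries the slopes of
$M_{k+2}(\epsilon)$ bijectively to those of $M_{k+2}(\epsilon^{-1})$. The same
holds for cusp forms.
\end{proposition}

\begin{proof}
This is newform theory \cite[\S\S4.6--4.7]{Miy}. There is a basis of forms
$f(dz)$, with $d\mid N$ and $f$ a cuspidal or Eisenstein newform, and $U_p$
acts on $f(dz)$ by $a_p(f)$. If $f$ is cuspidal, then
$a_p(f)a_p(\bar f)=p^{k+1}$, and we match $f$ with its conjugate $\bar f$. If
$f$ is the Eisenstein series of a pair of characters $(\psi_1,\psi_2)$, then
exactly one of them is ramified at $p$ and
$a_p(f)=\psi_1(p)+\psi_2(p)p^{k+1}$. We match it with the series of
$(\bar\psi_2,\bar\psi_1)$.
\end{proof}

Most of the work takes place at a convenient level.

\begin{assumption}\label{ass}
The tame level is $G=\Gamma_1(N)$ with $4\mid N$. We then put
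\[
\Gamma=G\cap\Gamma_0(p),\qquad t=[\SL_2(\Z):\Gamma]/6 .
\]
\end{assumption}

We keep this assumption for the rest of the section. The group $\Gamma$ is
torsion-free, hence free, and its Euler characteristic is $-t/2$.

A matrix $\gamma=\mat abcd$ acts on the left on polynomials of degree at most
$k$ by
\[
(\gamma f)(z)=(a+cz)^kf\Big(\frac{b+dz}{a+cz}\Big).
\]
Let $V^k$ be the dual space over $\C_p$, with right action
$(\mu|\gamma)(f)=\mu(\gamma f)$. For $C\subset\PP^1(\Q)$, let $\Delta^0_C$ be
the group of divisors of degree zero supported on $C$, and put
$\Delta^0=\Delta^0_{\PP^1(\Q)}$. Matrices preserving $C$ act on
$\Hom(\Delta^0_C,V^k)$ by $(\varphi|\gamma)(x)=\varphi(\gamma x)|\gamma$. The
operator $U_p$ is that of the double coset
\[
\Gamma\mat100p\Gamma=\bigsqcup_{u=0}^{p-1}\Gamma\gamma_u,
\qquad\gamma_u=\mat1u0p .
\]

\begin{proposition}[Eichler--Shimura]\label{prop:ES}\leavevmode
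\begin{enumerate}
\item The operator $U_p$ has the same characteristic polynomial on
$H^1(\Gamma,V^k)$, on $\Hom_\Gamma(\Delta^0,V^k)$, and on
$M_{k+2}(1)\oplus S_{k+2}(1)$.
\item If $\epsilon$ has conductor $p^2$, then
$\dim M_{k+2}(\epsilon)+\dim S_{k+2}(\epsilon)=(k+1)pt/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Eichler--Shimura isomorphism \cite[Chapter 6]{Hida} identifies $H^1$ with
$M_{k+2}\oplus\overline{S_{k+2}}$, and the characteristic polynomial on
$S_{k+2}(1)$ is rational. The space $\Hom_\Gamma(\Delta^0,V^k)$ is $H^1_c$
\cite[Proposition 4.2]{AS}. It is dual to $H^1$, and the adjoint of $U_p$ is
conjugate to $U_p$ under $\mat0{-1}{Np}0$. This gives (1). The same isomorphism
with character shows that the sum in (2) is the dimension of $H^1$ of
$\Gamma\cap\Gamma_0(p^2)$ with values in a twist of $V^k$. This group is free
of Euler characteristic $-pt/2$, and the twist has no invariants.
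\end{proof}

\subsection{A free module of divisors}
Let $C=\Z_{(2)}$ be the set of fractions with odd denominator, and let $C'$ be
its complement in $\PP^1(\Q)$. Put
\[
\Delta'=\Delta^0_C\oplus\Delta^0_{C'}\subset\Delta^0 .
\]
Integer matrices with odd determinant and even lower left entry preserve both
$C$ and $C'$. This applies to $\Gamma$ and to the $\gamma_u$.

\begin{proposition}\label{prop:free}
The $\Z[\Gamma]$-module $\Delta'$ is free of rank $t$.
\end{proposition}

\begin{proof}
Join two reduced fractions $a/c$ and $b/d$ in $C$ when $ad-bc=\pm1$. We claim
that this graph is a tree. If $c>1$, the congruence $ad\equiv\pm1\bmod c$ has
two solutions $d\in[1,c]$. Their sum is $c$, so exactly one is odd. Thus $a/c$
has exactly one neighbor of denominator at most $c$, and that denominator is
less than $c$. The integers span a line. Hence the graph is connected, and a
cycle could have no vertex of largest denominator. This proves the claim.

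The boundary map therefore identifies the $1$-chains of the graph with
$\Delta^0_C$. Oriented edges correspond to matrices
$\pm\mat abcd\in\SL_2(\Z)$ with $c$ and $d$ odd, so $\Gamma_0(2)/\{\pm1\}$
permutes them simply transitively. An element that stabilizes an unoriented
edge has finite order. As $\Gamma$ is torsion-free, the edges fall into
$[\Gamma_0(2):\Gamma]/4=t/2$ free orbits, and $\Delta^0_C$ is free of rank
$t/2$.

Finally, $w=\mat0{-1}20$ normalizes $\Gamma_0(2)$ and exchanges $C$ and $C'$.
The same argument for $w\Gamma w^{-1}$ shows that $\Delta^0_{C'}$ is free of
rank $t/2$ over $\Z[\Gamma]$.
\end{proof}

\subsection{Comparison with modular forms}

\begin{proposition}\label{prop:charpoly}
For $k\ge1$,
\[
\det\big(1-XU_p\mid\Hom_\Gamma(\Delta',V^k)\big)
=\det\big(1-XU_p\mid M_{k+2}(1)\oplus S_{k+2}(1)\big)^2 .
\]
\end{proposition}

\begin{proof}
Taking the degree of the part of a divisor supported on $C$ gives an exact
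sequence $0\to\Delta'\to\Delta^0\to\Z\to0$. It is equivariant for $\Gamma$ and
the $\gamma_u$. Apply $\Hom(-,V^k)$ and take $\Gamma$-cohomology. Since
$(V^k)^\Gamma=0$, we get a $U_p$-equivariant exact sequence
\[
0\to\Hom_\Gamma(\Delta^0,V^k)\to\Hom_\Gamma(\Delta',V^k)\to H^1(\Gamma,V^k).
\]
The last term has dimension $(k+1)t/2$ by the Euler characteristic, and so does
the first by Proposition \ref{prop:ES}(1). The middle term has dimension
$(k+1)t$ by Proposition \ref{prop:free}. So the last map is surjective, and
Proposition \ref{prop:ES}(1) gives the formula.
\end{proof}

\section{The characteristic power series}\label{sec:series}

In this section we bound the coefficients of Coleman's series by interpolating
the matrices of $U_p$ on the spaces $\Hom_\Gamma(\Delta',V^k)$.

\subsection{Overconvergent modular forms}
We use the following standard facts, valid at any tame level. For (1) and (2)
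see \cite{ColB,CM,Buz}; for (3) see \cite{ColC,ColH}.

\begin{proposition}[Coleman, Coleman--Mazur, Buzzard]\label{prop:Coleman}
\leavevmode
\begin{enumerate}
\item There are entire series $F,F^0\in1+X\mathcal O(\mW)[\![X]\!]$ whose
values at each weight are $\det(1-XU_p)$ on overconvergent modular forms and on
overconvergent cusp forms, respectively.
\item The spectral curve $\mZ=\{F=0\}\subset\mW\times\A^1$ and the eigencurve
$\mX$ are flat over $\mW$. The map $(\wt,a_p^{-1}):\mX\to\mZ$ is finite and
surjective. If an open affinoid of $\mZ$ is finite over a connected open
affinoid $Y\subset\mW$, then its preimage in $\mX$ has the same degree over
$Y$.
\item At a weight $(k,\epsilon)$ with $k\ge0$, the series $F$ is the product
of $\det(1-XU_p\mid M_{k+2}(\epsilon))$ and of factors $1-aX$ with
$v(a)\ge k+1$. The same holds for $F^0$ and $S_{k+2}(\epsilon)$.
\end{enumerate}
\end{proposition}

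The equality of degrees in (2) is the $q$-expansion duality between forms and
the full Hecke algebra. Remark \ref{rem:anemic} treats the variant of $\mX$
without Hecke operators at the primes dividing $N$.

\subsection{Interpolation from integer weights}
Fix $\omega$. Let $\fm=(p,T)\subset\Z_p[\![T]\!]$, with
$\fm^n=\Z_p[\![T]\!]$ for $n\le0$. Let
$[\,\cdot\,]:\Z_p^\times\to\Z_p[\![T]\!]^\times$ be the universal character
over $\mW_\omega$. Let $K$ be the set of integers $k\ge1$ with
$(k,1)\in\mW_\omega$, a progression of difference $p-1$. For $k\in K$, the
element $[x]$ takes the value $x^k$ at $T_k=\exp(pk)-1$. These $T_k$ are dense
in $p\Z_p$. Write $\nabla f(z)=f(z+1)-f(z)$.

\begin{lemma}\label{lem:interp}
Let $f\in\Z_p[\![T]\!]$ and $n\ge0$. If $p^nn!$ divides $f(T_k)$ for all
$k\in K$, then $f\in\fm^n$.
\end{lemma}

\begin{proof}
By density, $p^nn!$ divides $f(pz)$ for all $z\in\Z_p$. Put
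$Q_j=\prod_{i<j}(T-pi)\in\fm^j$. Repeated division gives
$f=\sum_{j<n}a_jQ_j+gQ_n$ with $a_j\in\Z_p$ and $g\in\Z_p[\![T]\!]$. Since
$Q_j(pz)=p^jj!\binom zj$, the number $a_jp^jj!$ is the value at $0$ of
$\nabla^j$ applied to $z\mapsto f(pz)$. It is therefore divisible by $p^nn!$,
and so $p^{n-j}\mid a_j$.
\end{proof}

Let $\Sigma$ be the set of integer matrices $\delta=\mat abcd$ of nonzero
determinant with $p\nmid a$, $p\mid c$ and $p\mid d$. For $\delta\in\Sigma$ and
$i,j\ge0$, define
\[
P_{ij}(\delta)=\nabla^i\Big([a+cz]\binom{(b+dz)/(a+cz)}{j}\Big)\Big|_{z=0}
\in\Z_p[\![T]\!].
\]
For $k\in K$ and $j\le k$, Newton's formula expresses the action on
polynomials of degree at most $k$ as
\begin{equation}\label{eq:action}
\delta\binom zj=\sum_{i=0}^kP_{ij}(\delta)(T_k)\binom zi .
\end{equation}

\begin{lemma}[cf.\ {\cite[Proposition 3.14]{LWX}}]\label{lem:entry}
We have $P_{ij}(\delta)\in\fm^{\,i-\lfloor j/p\rfloor}$.
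\end{lemma}

\begin{proof}
Put $q=\lfloor j/p\rfloor$, so that $v(j!)=v(p^qq!)$. We may assume $i\ge q$.
The integer $\nabla^i(z^n)|_{z=0}$ is divisible by $i!$ and vanishes for
$n<i$. Hence $p^ii!$ divides $\nabla^ih(0)$ for every $h\in\Z_p[\![pz]\!]$.
Both $a+cz$ and $(b+dz)/(a+cz)$ lie in the ring $\Z_p[\![pz]\!]$, so we may
take
\[
h=j!\,(a+cz)^k\binom{(b+dz)/(a+cz)}{j}.
\]
Thus $P_{ij}(\delta)(T_k)$ is divisible by $p^ii!/(p^qq!)$, and therefore by
$p^{i-q}(i-q)!$, for all $k\in K$. Apply Lemma \ref{lem:interp}.
\end{proof}

\subsection{The matrix of $U_p$}
Make Assumption \ref{ass}. Let $\lambda$ be the convex piecewise linear
function on $[0,\infty)$ with $\lambda(0)=0$ and slope $i-\lfloor i/p\rfloor$
on $[it,(i+1)t]$ for each integer $i\ge0$. Over $\mW_\omega$, write
\[
D=(FF^0)^2=\sum_{n\ge0}c_nX^n .
\]

\begin{proposition}\label{prop:bound}
We have $c_n\in\fm^{\lambda(n)}$ for all $n$.
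\end{proposition}

\begin{proof}
Choose a $\Z[\Gamma]$-basis $x_1,\dots,x_t$ of $\Delta'$. For
$\varphi\in\Hom_\Gamma(\Delta',V^k)$ and $g\in\Gamma$ we have
\[
(U_p\varphi)(x_s)=\sum_u\varphi(\gamma_ux_s)|\gamma_u,\qquad
\varphi(gx_{s'})=\varphi(x_{s'})|g^{-1},\qquad g^{-1}\gamma_u\in\Sigma .
\]
Expanding each $\gamma_ux_s$ in the basis gives elements
$\xi_{s's}\in\Z[\Sigma]$, independent of $k$, such that
$(U_p\varphi)(x_s)=\sum_{s'}\varphi(x_{s'})|\xi_{s's}$. Extend $P_{ij}$
linearly to $\Z[\Sigma]$. Let $P$ be the infinite matrix with entry
$P_{ij}(\xi_{s's})$ in row $(i,s')$ and column $(j,s)$. For $k\in K$, equation
\eqref{eq:action} shows that the block $i,j\le k$ of $P(T_k)$ is the transpose
of the matrix of $U_p$ in the coordinates $\varphi(x_s)(\binom zj)$.

By Lemma \ref{lem:entry}, the principal minor of $P$ on a finite index set $I$
lies in $\fm^{w(I)}$, where
\[
w(I)=\sum_{(i,s)\in I}\big(i-\lfloor i/p\rfloor\big)\ge\lambda(\#I).
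\]
Only finitely many $I$ have $w(I)$ below a given bound. So $(-1)^n$ times the
sum of the principal $n\times n$ minors converges to an element
$c'_n\in\fm^{\lambda(n)}$.

It remains to see that $c'_n=c_n$. Let $k\in K$. A minor involving an index
$i>k$ has valuation at least $k/2$ at $T_k$. Hence $\sum c'_n(T_k)X^n$ is
congruent modulo $p^{\lfloor k/2\rfloor}$ to the left side of Proposition
\ref{prop:charpoly}. By Proposition \ref{prop:Coleman}(3), $\sum c_n(T_k)X^n$
is congruent modulo $p^{k+1}$ to the right side. Therefore
\[
v\big(c_n(T_k)-c'_n(T_k)\big)\ge\lfloor k/2\rfloor .
\]
Replace $k$ by $k+(p-1)p^m$ and let $m\to\infty$. By continuity,
$c_n(T_k)=c'_n(T_k)$ for all $k\in K$. So the analytic function $c_n-c'_n$ has
infinitely many zeros in $|T|\le1/p$, and it vanishes.
\end{proof}

\section{The Newton polygon over the boundary}\label{sec:newton}

In this section we keep Assumption \ref{ass} and compare $D$ with its reduction
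modulo $p$. Let $h_n\in\Z\cup\{\infty\}$ be the order at $T=0$ of
$c_n\bmod p$. For $\beta\in\C_p$ with $0<v(\beta)<1$, put
\[
y_n(\beta)=\frac{v(c_n(\beta))}{v(\beta)},\qquad\rho=\frac1{v(\beta)}-1>0 .
\]
Let $\Newt_\beta$ and $\bNewt$ be the lower convex hulls of the points
$(n,y_n(\beta))$ and of the points $(n,h_n)$. The slopes of $\Newt_\beta$ are
the valuations of the reciprocal roots of $D$ at $T=\beta$, divided by
$v(\beta)$.

\begin{lemma}\label{lem:compare}
Both $h_n$ and $y_n(\beta)$ are at least $\lambda(n)$, and
\[
\min\{y_n(\beta),\,\lambda(n)+\rho\}=\min\{h_n,\,\lambda(n)+\rho\}.
\]
\end{lemma}

\begin{proof}
Write $c_n=\sum b_jT^j$. Proposition \ref{prop:bound} says that
$v(b_j)+j\ge\lambda(n)$, so $h_n\ge\lambda(n)$. The terms $b_j\beta^j$ with
$p\nmid b_j$ have a sum of valuation $h_nv(\beta)$. Every other term satisfies
\[
v(b_j\beta^j)/v(\beta)=v(b_j)+j+\rho\,v(b_j)\ge\lambda(n)+\rho.\qedhere
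\]
\end{proof}

For $k\ge0$ put $n_k=kpt$. On $[n_k,n_{k+1}]$ the slopes of $\lambda$ are
$(p-1)k+j$ for $j=0,\dots,p-1$, each on an interval of length $t$. Summing them
gives $\lambda(n_k)=(p-1)kn_k/2$. It also shows that the chord of $\lambda$
over $[n_k,n_{k+1}]$ exceeds $\lambda$ by at most
\[
B=t\Big(1+2+\dots+\frac{p-1}2\Big)=\frac{(p^2-1)t}8 .
\]

\begin{lemma}\label{lem:touch}
For all $k\ge0$ we have $\bNewt(n_k)=\lambda(n_k)$. Consequently
$\lambda\le\bNewt\le\lambda+B$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear. For $k\ge1$, choose $\epsilon$ of conductor $p^2$ with
$(k-1,\epsilon)\in\mW_\omega$, and let $\beta$ be its coordinate. Both weights
$(k-1,\epsilon^{\pm1})$ have $v(T)=1/(p-1)$. Lemma \ref{lem:compare} holds on
every disc of $\mW$. So at either weight, the valuations of any $n_k$
reciprocal roots of $D$ add up to at least $\lambda(n_k)/(p-1)=kn_k/2$.

By Propositions \ref{prop:ES}(2) and \ref{prop:Coleman}(3), two copies of
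$M_{k+1}(\epsilon^{\pm1})\oplus S_{k+1}(\epsilon^{\pm1})$ supply $n_k$
reciprocal roots at each weight. By Proposition \ref{prop:AL}, the valuations
of these $2n_k$ roots add up to $kn_k$. So the bound is attained at both
weights, and $\Newt_\beta(n_k)=\lambda(n_k)$.

Thus $(n_k,\lambda(n_k))$ is a convex combination of one or two points
$(n,y_n(\beta))$. As $\lambda$ is convex, these points satisfy
$y_n(\beta)=\lambda(n)$, and then $h_n=y_n(\beta)$ by Lemma \ref{lem:compare}.
This proves the first claim. The second follows from the convexity of
$\bNewt$.
\end{proof}

Since $\lambda$ grows quadratically, the slopes of $\bNewt$ are nonnegative
rational numbers tending to infinity.

\begin{proposition}\label{prop:polygon}\leavevmode
\begin{enumerate}
\item If $0<v(\beta)<1/(B+1)$, then $\Newt_\beta=\bNewt$.
\item Let $k\ge0$ be an integer and let $0<s<1$. There is $\eta>0$ such that,
for $0<v(\beta)\le s$, no slope of $\Newt_\beta$ other than $(p-1)k$ lies at
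distance less than $\eta$ from $(p-1)k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Here $\rho>B$, so $\bNewt<\lambda+\rho$. Lemma \ref{lem:compare} gives
$y_n(\beta)\ge\bNewt(n)$ for every $n$, with equality at the vertices of
$\bNewt$.

(2) Let $\ell$ be the line of slope $(p-1)k$ through $(n_k,\lambda(n_k))$. It
takes integer values at integers, and $\ell\le\lambda$. The set
$J=\{n:h_n=\ell(n)\}$ is finite, and it is nonempty by Lemma \ref{lem:touch}.
By Lemma \ref{lem:compare}, $y_n(\beta)=\ell(n)$ for $n\in J$, whereas
\[
y_n(\beta)-\ell(n)\ge\max\big\{\min(1,1/s-1),\ \lambda(n)-\ell(n)\big\}
\qquad(n\notin J).
\]
As $\lambda-\ell$ grows quadratically, there is $\eta>0$, independent of
$\beta$, with $y_n(\beta)-\ell(n)\ge\eta\operatorname{dist}(n,J)$ for all $n$.
So $\Newt_\beta$ has slope $(p-1)k$ between $\min J$ and $\max J$, and its
other slopes differ from $(p-1)k$ by at least $\eta$.
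\end{proof}

\section{Proof of the main theorem}

Now let $G$ be any tame level, with its series $F$, spectral curve $\mZ$ and
eigencurve $\mX$. We take $t$, $B$ and the polygons of Section \ref{sec:newton}
at the level $\Gamma_1(\operatorname{lcm}(4,N))$. An overconvergent eigenform
of tame level $G$ is also a $U_p$-eigenform at this level. Hence
\begin{equation}\label{eq:inclusion}
\text{if $x\in\mX_\omega^{>1/p}$ lies over $T=\beta$, then $\sigma(x)$ is a
slope of $\Newt_\beta$.}
\end{equation}
The next lemma shows that nothing more is needed to pass between the levels.

\begin{lemma}\label{lem:gap}
Let $Y\subset\mW_\omega^{>1/p}$ be a closed annulus centered at $T=0$. Suppose
that $\gamma\in\Q$ is not a value of $\sigma$ on $\mX_Y=\wt^{-1}(Y)$. Then the
locus $\sigma<\gamma$ is open and closed in $\mX_Y$, and it is finite and flat
over $Y$. For every $\beta\in Y$, its degree is the number of reciprocal roots
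of $F$ at $\beta$ of valuation less than $\gamma v(\beta)$.
\end{lemma}

\begin{proof}
The affinoids
\[
U^+=\{v(X)+\gamma v(T)\ge0\},\qquad U^-=\{v(X)+\gamma v(T)\le0\}
\]
cover $Y\times\PP^1$ admissibly, and $\mZ$ misses their intersection. Hence
$\mZ\cap U^+$ is open and closed in $\mZ_Y$. It is closed in $U^+$ and disjoint
from $U^-$, so it is a closed analytic subspace of $Y\times\PP^1$. Being proper
over $Y$ with finite fibers, it is finite over $Y$. It is also flat, so its
degree can be computed in any fiber. Now apply Proposition
\ref{prop:Coleman}(2).
\end{proof}

If a sequence of such $\gamma$ tends to infinity, the loci $\sigma<\gamma$
cover $\mX_Y$ admissibly. Their successive differences then decompose $\mX_Y$
into finite flat pieces. Pieces defined by the same condition on $\sigma$ glue
as $Y$ grows.

\begin{theorem}\label{thm:coarse}
Let $I$ run through the sets $\{0\},(0,1),\{1\},(1,2),\dots$. There is a
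decomposition $\mX_\omega^{>1/p}=\bigsqcup_I\mX_{\omega,I}$ into possibly empty
spaces, finite and flat over $\mW_\omega^{>1/p}$, such that $\sigma$ takes
values in $(p-1)I$ on $\mX_{\omega,I}$.
\end{theorem}

\begin{proof}
Fix $Y$ and $k$. By \eqref{eq:inclusion} and Proposition
\ref{prop:polygon}(2), Lemma \ref{lem:gap} applies to $\gamma=(p-1)k\pm\eta'$
for small rational $\eta'>0$. The resulting loci are $\sigma\le(p-1)k$ and
$\sigma<(p-1)k$. Take successive differences and glue.
\end{proof}

\begin{theorem}\label{thm:fine}
Let $r=p^{-1/(B+1)}=p^{-8/((p^2-1)t+8)}$. There is a decomposition
\[
\mX_\omega^{>r}=\bigsqcup_\alpha\mX_{\omega,\alpha},
\]
indexed by the distinct slopes $\alpha$ of $\bNewt$, into possibly empty spaces
that are finite and flat over $\mW_\omega^{>r}$, with $\sigma=\alpha$ on
$\mX_{\omega,\alpha}$. Choose $m\ge2$ with $e=p^{m-2}(p-1)>B+1$. Then the
numbers $\alpha$, each taken $\deg\mX_{\omega,\alpha}$ times, form a disjoint
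union of finitely many arithmetic progressions of difference $E=e(p-1)/2$.
\end{theorem}

\begin{proof}
By \eqref{eq:inclusion} and Proposition \ref{prop:polygon}(1), Lemma
\ref{lem:gap} applies to every $Y\subset\mW_\omega^{>r}$ and every rational
$\gamma$ that is not a slope of $\bNewt$. This gives the decomposition.

Put $d(\omega,\alpha)=\deg\mX_{\omega,\alpha}$, with $d(\omega,\alpha)=0$ if
$\alpha$ is not a slope of $\bNewt$. Let $\tau$ be the Teichm\"uller
character. Given $k\ge0$, choose $\epsilon$ of conductor $p^m$ with
$(k,\epsilon)\in\mW_\omega$. Then $(k,\epsilon^{-1})$ lies in
$\mW_{\omega^{-1}\tau^{2k}}$. Both weights have $v(T)=1/e$, so they lie in
$\mW^{>r}$. By Lemma \ref{lem:gap} and Proposition \ref{prop:Coleman}(3), the
slope $\alpha/e$ occurs in $M_{k+2}(\epsilon)$ at most $d(\omega,\alpha)$
times, and exactly that often if $\alpha/e<k+1$. Proposition \ref{prop:AL} now
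gives, for $0\le\alpha<(k+1)e$,
\begin{equation}\label{eq:reflect}
d(\omega,\alpha)\le d\big(\omega^{-1}\tau^{2k},\,(k+1)e-\alpha\big),
\quad\text{with equality if }\alpha>0 .
\end{equation}
Apply this with a large $k$, and then apply it to the right side with
$k+(p-1)/2$ in place of $k$. Since $\tau^{p-1}=1$, we obtain
\[
d(\omega,\alpha)=d(\omega,\alpha+E)\quad(\alpha>0),\qquad
d(\omega,0)\le d(\omega,E).
\]
So the positive $\alpha$ form finitely many progressions of difference $E$
that start in $(0,E]$. The zeros are accounted for by extending $d(\omega,0)$
of the progressions that start at $E$ one step backwards.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $\mX_{\omega,\alpha}$ has finitely many connected components, all finite
and flat over $\mW^{>r}$. List these components, for all $\omega$, in order of
increasing $\alpha$. The list is nonempty because $\mX^{>r}$ contains
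Eisenstein points. By Theorem \ref{thm:fine} it is then infinite and has the
three required properties.
\end{proof}

We close with two complements, which are not used above.

\begin{remark}[On the Hecke algebra]\label{rem:anemic}
Suppose that one omits the operators $U_l$ for $l\mid N$ and gives $\mX$ its
reduced structure. Then $\mX$ is still finite over $\mZ$ and flat over $\mW$, so
only the degrees change. The degree of $\mX_{\omega,\alpha}$ is now the number
of geometric points in a general fiber, and it bounds that number in every
fiber. Over a weight $(k,\epsilon)$ as above with $\alpha<(k+1)e$, these points
are the newforms of slope $\alpha/e$ that contribute to $M_{k+2}(\epsilon)$. By
M\"obius inversion their number is $\sum_{M\mid N}\mu(N/M)\,d_M(\omega,\alpha)$,
where $d_M$ is the function $d$ for the tame level $G\cdot\Gamma_1(M)$. This
does not depend on the weight, and such weights are Zariski dense, so it is the
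degree. The proof of Proposition \ref{prop:AL} matches newforms with newforms.
Hence \eqref{eq:reflect} and Theorem \ref{thm:fine} hold for these degrees too.
\end{remark}

\begin{remark}[On the radius]\label{rem:radius}
The auxiliary level can be removed from $r$. Let $g$ be the largest of the
dimensions of $S_2(\epsilon)$ at tame level $G$, for $\epsilon$ of conductor
$p^2$. Then Theorem \ref{thm:fine} holds with $B$ replaced by $(p-1)g/4$.

Indeed, Propositions \ref{prop:AL} and \ref{prop:Coleman}(3) at conductor
$p^2$ give
\[
\deg\mX_{\omega,(k,k+1)}=\deg\mX_{\omega^{-1}\tau^{2k},(0,1)}\le g .
\]
The norm of $a_p$ from $\mX_{\omega,I}$ is a unit on an annulus, so its
valuation is $a\,v(T)+b$ with $a\in\Z$. Here $b=0$, because $\sigma$ is bounded
on $\mX_{\omega,I}$. Thus the supporting line of slope $(p-1)k$ of the
normalized Newton polygon of $F$ at $\beta$, and its points of contact, do not
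depend on $\beta$. Let $\lambda'$ be the maximum of these lines. The
coefficients of $F$ lie in $\Z_p[\![T]\!]$ by \cite{ColI}, and letting
$v(\beta)\to1$ shows that the $n$-th one lies in $\fm^{\lambda'(n)}$. A chord
joining consecutive contact sets exceeds $\lambda'$ by at most $(p-1)g/4$. The
proofs of Lemma \ref{lem:compare} and Proposition \ref{prop:polygon}(1) now
apply to $F$ and $\lambda'$.

For $G=\Gamma_0(l^2)$ as in \cite{DY}, one has $g\le p(p+1)l(l+1)/12$. The
resulting annulus therefore contains the one in \cite[Theorem 5.7]{DY}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} A. Ash and G. Stevens, \emph{Modular forms in characteristic
$\ell$ and special values of their $L$-functions}, Duke Math. J. \textbf{53}
(1986), 849--868.

\bibitem{BD} J. Bella\"iche and S. Dasgupta, \emph{The $p$-adic $L$-functions
of evil Eisenstein series}, Compos. Math. \textbf{151} (2015), 999--1040.

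\bibitem{BP} J. Bergdall and R. Pollack, \emph{Arithmetic properties of
Fredholm series for $p$-adic modular forms}, Proc. Lond. Math. Soc.
\textbf{113} (2016), 419--444.

\bibitem{Buz} K. Buzzard, \emph{Eigenvarieties}, in: $L$-functions and Galois
representations, London Math. Soc. Lecture Note Ser. \textbf{320} (2007),
59--120.

\bibitem{BK} K. Buzzard and L. J. P. Kilford, \emph{The $2$-adic eigencurve at
the boundary of weight space}, Compos. Math. \textbf{141} (2005), 605--619.

\bibitem{ColC} R. Coleman, \emph{Classical and overconvergent modular forms},
Invent. Math. \textbf{124} (1996), 215--241.

\bibitem{ColH} R. Coleman, \emph{Classical and overconvergent modular forms of
higher level}, J. Th\'eor. Nombres Bordeaux \textbf{9} (1997), 395--403.

\bibitem{ColB} R. Coleman, \emph{$p$-adic Banach spaces and families of modular
forms}, Invent. Math. \textbf{127} (1997), 417--479.

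\bibitem{ColI} R. Coleman, \emph{On the coefficients of the characteristic
series of the $U$-operator}, Proc. Natl. Acad. Sci. USA \textbf{94} (1997),
11129--11132.

\bibitem{CM} R. Coleman and B. Mazur, \emph{The eigencurve}, in: Galois
representations in arithmetic algebraic geometry, London Math. Soc. Lecture
Note Ser. \textbf{254} (1998), 1--113.

\bibitem{DY} H. Diao and Z. Yao, \emph{The Halo Conjecture for $\GL_2$},
arXiv:2302.07987.

\bibitem{Hida} H. Hida, \emph{Elementary theory of $L$-functions and Eisenstein
series}, Cambridge University Press, 1993.

\bibitem{JN} C. Johansson and J. Newton, \emph{Extended eigenvarieties for
overconvergent cohomology}, Algebra Number Theory \textbf{13} (2019), 93--158.

\bibitem{LTXZ} R. Liu, N. X. Truong, L. Xiao and B. Zhao, \emph{Slopes of
modular forms and geometry of eigencurves}, arXiv:2302.07697.

\bibitem{LWX} R. Liu, D. Wan and L. Xiao, \emph{The eigencurve over the
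boundary of weight space}, Duke Math. J. \textbf{166} (2017), 1739--1787.

\bibitem{Miy} T. Miyake, \emph{Modular forms}, Springer, 1989.

\bibitem{RZ} R. Ren and B. Zhao, \emph{Spectral halo for Hilbert modular
forms}, arXiv:2005.14267.

\bibitem{Roe} D. Roe, \emph{The $3$-adic eigencurve at the boundary of weight
space}, Int. J. Number Theory \textbf{10} (2014), 1791--1806.

\end{thebibliography}

\end{document}
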